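\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[A short proof of critical LWP of NLS on $\T^d$]{A short proof of critical
local well-posedness for the nonlinear Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kwak and Kwon: the Schr\"odinger equation on
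$\T^d$ with nonlinearity $\pm|u|^au$ is locally well-posed in the critical space
$H^s$ whenever $0<s<1+a$. The nonlinearity is estimated only pointwise. This reduces
the problem to two linear inequalities on parabolic boxes, which we derive from the
scale-invariant Strichartz estimate. The argument is the same for all dimensions and
powers, covers large data, and stays in the standard space $Y^s$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and main result}

Let $d\ge1$, $a>0$, and $\T^d=\R^d/(2\pi\Z)^d$. We consider the nonlinear
Schr\"odinger equation
\begin{equation}\tag{NLS}\label{NLS}
\begin{cases}
iu_t+\Delta u=\pm|u|^au=:\cN(u),\\
u(0)=u_0\in H^s(\T^d)
\end{cases}
\end{equation}
at the regularity dictated by scaling,
\begin{equation}\label{s}
s=\frac d2-\frac2a.
\end{equation}
Unless $a$ is an even integer, $\cN$ has limited smoothness and no multilinear
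expansion. Our purpose is to give a simple proof of the following result.

\begin{thm}[Kwak--Kwon {\cite[Theorem 1.1]{KK}}]\label{main}
If $a>\frac4d$ and $s<1+a$, then \eqref{NLS} is locally well-posed in $H^s(\T^d)$.
\end{thm}

Well-posedness has the same meaning as in \cite[Proposition 4.6]{KK}: existence for
data of any size, uniqueness in $C^0H^s\cap Y^s$, and continuity of the solution map
into that space. The precise formulation is Proposition \ref{LWP}. The supplementary
results of \cite{KK} on the Lipschitz and H\"older regularity of this map are not
discussed here.

\begin{rem}
As in \cite{KK}, irrational rectangular tori are covered. One replaces $|\xi|^2$ by
$\sum_j\theta_j\xi_j^2$, $\theta_j>0$. Proposition \ref{Str} holds in this
generality, and the only other change is a factor $\theta_1$ in the separation of
frequencies in the proof of Lemma \ref{cube}.
\end{rem}

\subsection{Previous works}

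The study of periodic Strichartz estimates began with Bourgain \cite{B}. Their
scale-invariant form in the full range of exponents is due to Bourgain and Demeter
\cite{BD} and to Killip and Vi\c{s}an \cite{KV}. Herr, Tataru, and Tzvetkov
\cite{HTT,HTT2} introduced the space $Y^s$, building on the $U^p$ and $V^p$ spaces of
\cite{KT,HHK}, and solved the first critical problems on periodic domains. Their
multilinear estimates for frequencies $R\le N$ gain a power of $\frac RN+\frac1R$.
Further algebraic cases were treated in \cite{W,KV}, and Lee \cite{Lee} reached
non-algebraic powers $a\ge2$ on $\T^3$ by paradifferential calculus.

For $a<2$, the sum over the frequencies of the coefficient $|u|^a$ diverges
logarithmically unless one has such a gain. Kwak and Kwon \cite{KK} obtained it from
a bilinear estimate in which the coefficient is measured in a spacetime Besov space.
Their proof uses Strichartz estimates with Besov regularity in time, an estimate for
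Galilean shears, and product and chain rules in vector-valued Besov spaces. They then
reach $H^s$ through Bony's linearization and fractional chain rules, and they treat
large data in a new space $Z^s$. This framework underlies the later works
\cite{Kwak,Luo1,Luo2}. Luo \cite{Luo1}, working with small data on waveguides,
replaced the compactness argument of \cite{KK} by a contraction in the $Y^0$ metric,
in the manner of Kato \cite{Kato}. We do the same.

\subsection{A weighted estimate, a pointwise chain rule, and the proof of the main result}

The central inequality is
\begin{equation}\label{key}
\int_{I\times\T^d}|u|^a|v|^2\,dx\,dt\les\norm u_{Y^s}^a\norm v_{Y^0}^2,
\end{equation}
a form of \cite[Proposition 3.11]{KK}. We prove it without studying the regularity of
$|u|^a$. The left side is monotone in the weight, so any pointwise majorant of $|u|^a$
will do. For $2+\frac4d<p<2+a$ and $\norm u_{Y^s}=1$, Hedberg's trick \cite{H} gives
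\[
|u|^a\les\sum_R R^2\big(R^{-2/a}|u_R|\big)^{p-2},
\]
where $u_R$ are the Littlewood--Paley pieces of $u$. Partition spacetime into a family
$\cQ_R$ of boxes of duration $R^{-2}$ and width about $R^{-1}$. H\"older's inequality
then reduces \eqref{key} to two \emph{linear} estimates,
\[
\Big(\sum_{Q\in\cQ_R}\norm{u_R}_{L^\infty(Q)}^p\Big)^{\frac1p}\les R^{\frac d2}\norm{u_R}_{Y^0},
\qquad
\sum_RR^2\Big(\sum_{Q\in\cQ_R}\norm v_{L^2(Q)}^p\Big)^{\frac2p}\les\norm v_{Y^0}^2.
\]
The first is a discretized Strichartz estimate. The sum over $R$ in the second
converges because a wave of speed $N>R$ can stay in a box for only a fraction
$\frac RN+\frac1R$ of its duration. Thus the gain of \cite{HTT,KK} appears here as a
local smoothing effect, in the sense of \cite{KPV}, for a single function. On $\R^d$,
Strichartz estimates in such amalgam norms and $L^2$ estimates with weights adapted to
parabolic boxes have been studied in, for instance, \cite{CN} and \cite{KS}.

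Monotonicity also carries us from $L^2$ to $H^s$. We bound the finite differences of
$\cN(u_{\le K})$ pointwise by expressions to which the weighted estimate applies, and
this covers all $s<1+a$ at once. Pointwise proofs of fractional chain rules are
classical; see \cite{CW}, and \cite{F} for second differences. Finally, every datum
is small in an equivalent norm that discounts low frequencies, and on a short interval
our estimates are uniform in the choice of this norm. The same norms give continuous
dependence. They are a simple case of the slowly varying weights in \cite{Tao} and
\cite[Lemma 4.4]{KK}.

The proof therefore needs no Besov spaces, interpolation of spaces, paraproducts, or
$Z^s$. Apart from textbook inequalities, the only result used without proof is the
Strichartz estimate, Proposition \ref{Str}, on which \cite{KK} also rests.

Section \ref{sec2} collects preliminary facts. Section \ref{sec3} proves the weighted
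estimate, and Section \ref{sec4} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

Throughout, $I\subset[-1,1]$ is a compact interval, and functions on $I\times\T^d$ are
extended by zero. Implicit constants depend only on $d$, $a$, and the Lebesgue
exponents involved; in particular, they do not depend on $I$. The measure on $\T^d$ is
normalized to have mass one. The letters $K,L,M,N,R$ range over $\{1,2,4,\dots\}$.

\subsubsection*{Fourier truncations}
For $S\subset\R^d$, let $P_S$ be the sharp projection to the spatial frequencies in
$S\cap\Z^d$. We put $P_{\le N}=P_{[-N,N)^d}$, $P_1=P_{\le1}$, and
$P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. We abbreviate $u_N=P_Nu$,
$u_{\le N}=P_{\le N}u$, and $u_{>N}=u-u_{\le N}$.

Let $\cC_R$ be the family of cubes $Rk+[0,R)^d$, $k\in\Z^d$. For $N>R$, the shell
$[-N,N)^d\setminus[-\frac N2,\frac N2)^d$ is the union of a subfamily
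$\cC_{R,N}\subset\cC_R$. Each cube in $\cC_{R,N}$ has a side contained in
$[\frac N2,N)$ or in $[-N,-\frac N2)$.

\subsubsection*{Parabolic boxes}
Let $\cQ_R$ be the grid partition of $[-1,1)\times\T^d$ into boxes $Q=J\times B$,
where $J$ is an interval of length $R^{-2}$ and $B$ is a cube of side $2\pi/R$. Thus
$|Q|=R^{-d-2}$. We write
\[
\norm f_{\ell^p_RL^q}:=\Big(\sum_{Q\in\cQ_R}\norm f_{L^q(Q)}^p\Big)^{1/p}.
\]

\subsection{Strichartz estimates and the space $Y^s$}

\begin{prop}[\cite{BD}, {\cite[Theorem 1.1]{KV}}]\label{Str}
Let $2+\frac4d<q<\infty$ and $\sigma(q)=\frac d2-\frac{d+2}q>0$. For every cube $C$ of
side at most $2R$,
\begin{equation}\label{str}
\norm{e^{it\Delta}P_C\phi}_{L^q([-1,1]\times\T^d)}\les R^{\sigma(q)}\norm\phi_{L^2}.
\end{equation}
\end{prop}

The references state this for frequencies $|\xi|\les R$. The position of $C$ is
irrelevant by the Galilean identity
$|e^{it\Delta}(e^{ix\cdot\xi}\phi)|(x)=|e^{it\Delta}\phi|(x-2t\xi)$, $\xi\in\Z^d$.

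For $g:I\to\C$, let
\[
\norm g_{V^2}^2:=\sup_I|g|^2+\sup_{t_0<\dots<t_m\text{ in }I}\ \sum_{k=1}^m|g(t_k)-g(t_{k-1})|^2.
\]
For $\rho\ge0$, the Banach space $Y^\rho=Y^\rho(I)$ consists of the functions
$u:I\to H^\rho$ that have right-continuous Fourier coefficients and satisfy
\[
\norm u_{Y^\rho}^2:=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2\rho}
\norm{e^{it|\xi|^2}\widehat u(t,\xi)}_{V^2}^2<\infty.
\]
Up to equivalence of norms, this is the space of \cite{HTT} restricted to $I$. By
definition, the squared norm is additive over disjoint sets of frequencies, a Fourier
multiplier is bounded by the supremum of its symbol, and passing to a subinterval does
not increase the norm. Also $Y^\rho\hookrightarrow L^\infty H^\rho$ and
$\norm{e^{it\Delta}\phi}_{Y^0}=\norm\phi_{L^2}$.

The next two lemmas are the standard duality and transference principles of
\cite{KT,HHK,HTT}. We include proofs of the versions we need. Given an initial time
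$t_*\in I$ and $f\in L^1(I\times\T^d)$, we define, one Fourier coefficient at a time,
\[
\cD f(t):=\int_{t_*}^te^{i(t-t')\Delta}f(t')\,dt'.
\]

\begin{lem}\label{dual}
For $f\in L^1(I\times\T^d)$,
\[
\norm{\cD f}_{Y^0}\les\sup_{\norm w_{Y^0}\le1}\int_{I\times\T^d}|f||w|\,dx\,dt.
\]
\end{lem}

\begin{proof}
Call the right side $A$. For each $\xi$ in a finite set, choose a finite increasing
sequence $(t^\xi_k)_k$ in $I$, and let $c_{\xi,k}$ be the increment of
$e^{it|\xi|^2}\widehat{\cD f}(t,\xi)$ from $t^\xi_{k-1}$ to $t^\xi_k$. Put
\[
w(t,x)=\sum_{\xi,k}c_{\xi,k}\,\chi_{[t^\xi_{k-1},t^\xi_k)}(t)\,e^{ix\cdot\xi-it|\xi|^2}.
\]
Then $\int f\overline w=\sum|c_{\xi,k}|^2$ and $\norm w_{Y^0}^2\le5\sum|c_{\xi,k}|^2$.
Hence $\sum|c_{\xi,k}|^2\les A^2$. This bounds the variation part of the norm, which
dominates the supremum part because $\cD f(t_*)=0$.
\end{proof}

\begin{lem}\label{transfer}
Let $2<q<\infty$, and let $X$ be either $\ell^q_RL^\infty$ or $L^q(E)$ for a measurable
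set $E\subset[-1,1]\times\T^d$. Suppose that $S$ is bounded and that
$\norm{e^{it\Delta}P_S\phi}_X\le A\norm\phi_{L^2}$ for all $\phi$. Then
$\norm{P_Su}_X\les A\norm{P_Su}_{Y^0}$, with a constant depending only on $q$.
\end{lem}

\begin{proof}
Normalize $\norm{P_Su}_{Y^0}=1$ and set $g(t)=e^{-it\Delta}P_Su(t)$. As a function with
values in $L^2$, $g$ is right-continuous, and its supremum and $2$-variation are at
most $1$. Given $m\ge1$, let $t_0=\min I$ and
\[
t_{k+1}=\inf\{t\in I:\ t>t_k,\ \norm{g(t)-g(t_k)}_{L^2}>2^{-m}\}.
\]
Each increment $g(t_{k+1})-g(t_k)$ has norm at least $2^{-m}$, so the process stops
after at most $4^m$ steps. Freezing $g$ at these times gives a step function $g_m$
with $\sup_I\norm{g-g_m}_{L^2}\le2^{-m}$. Put $g_0=0$. Then $g_m-g_{m-1}$ has $O(4^m)$
steps, with values of norm $O(2^{-m})$. Both choices of $X$ satisfy
$\norm{\sum_k\chi_{I_k}f_k}_X^q\le\sum_k\norm{f_k}_X^q$ for disjoint intervals $I_k$,
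so
\[
\norm{e^{it\Delta}(g_m-g_{m-1})}_X\les A\,2^{-m}4^{m/q}.
\]
This is summable in $m$, and $e^{it\Delta}g_m\to P_Su$ uniformly since $S$ is bounded.
\end{proof}

\subsection{A pointwise chain rule}

Write $1+a=n+\gamma$, where $n\ge1$ is an integer and $0<\gamma\le1$. The function
$\cN$ is homogeneous of degree $n+\gamma$ and smooth on $\R^2\setminus\{0\}$. Hence it
is of class $C^n$, its derivatives of order $n$ are $\gamma$-H\"older, and
\begin{equation}\label{lip}
|\cN(z)-\cN(z')|\les(|z|^a+|z'|^a)|z-z'|.
\end{equation}
The next lemma is a higher-order analogue of \eqref{lip}. Let $\tau_hf=f(\cdot+h)$.

\begin{lem}\label{chain}
Let $g=\sum_ig_i$ be a finite sum of smooth functions $g_i:[0,n+1]\to\C$ such that
$|g_i^{(l)}|\le\lambda_i^lb_i$ for $0\le l\le n+1$, where $b_i\ge0$ and
$0<\lambda_i\le1$. Then
\[
\big|(\tau_1-1)^{n+1}(\cN\circ g)(0)\big|\les\Big(\sum_ib_i\Big)^a\sum_i\lambda_i^{1+a}b_i.
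\]
\end{lem}

\begin{proof}
By homogeneity, assume $\sum b_i=1$. Define $\lambda>0$ by
$\lambda^{1+a}=\sum\lambda_i^{1+a}b_i$. Jensen's inequality gives
$|g^{(l)}|\le\lambda^l$ for $0\le l\le n$. Moreover,
\[
|g^{(n)}(y)-g^{(n)}(y')|\le\sum_ib_i\lambda_i^n\min\{2,\lambda_i|y-y'|\}
\le2\lambda^{n+\gamma}|y-y'|^\gamma.
\]
Thus $G(y)=g(y/\lambda)$ has norm $O(1)$ in $C^{n,\gamma}([0,(n+1)\lambda])$; in
particular, it is Lipschitz. Let $H=\cN\circ G$. By the ordinary chain rule, $H^{(n)}$
is a polynomial in the components of $G^{(l)}$ and $(D^l\cN)\circ G$, $1\le l\le n$.
Each of these has norm $O(1)$ in $C^{0,\gamma}$, and therefore so does $H^{(n)}$. The
quantity to be estimated equals
\[
(\tau_\lambda-1)^{n+1}H(0)=\int_{[0,\lambda]^n}(\tau_\lambda-1)H^{(n)}(y_1+\dots+y_n)\,dy
=O(\lambda^{n+\gamma}).\qedhere
\]
\end{proof}

\section{Estimates on parabolic boxes}\label{sec3}

From now on $a>\frac4d$, and we fix exponents
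\begin{equation}\label{pq}
2+\tfrac4d<q<p<2+a.
\end{equation}

\subsection{Strichartz estimates}

We begin with the estimate that will control the weight in \eqref{key}.

\begin{lem}\label{sup}
For $u\in Y^0$, we have $\norm{u_R}_{\ell^p_RL^\infty}\les R^{d/2}\norm{u_R}_{Y^0}$.
\end{lem}

\begin{proof}
Let $f=e^{it\Delta}P_R\phi$. The Sobolev inequality on the unit cube of $\R^{d+1}$,
rescaled to $Q\in\cQ_R$, gives
\[
\norm f_{L^\infty(Q)}^p\les R^{d+2}\sum_{l+|\alpha|\le d+1}
\norm{R^{-2l-|\alpha|}\partial_t^l\partial_x^\alpha f}_{L^p(Q)}^p.
\]
Each function on the right is a free solution with frequencies in $[-R,R)^d$ and data
of norm $O(\norm\phi_{L^2})$. Summing over $Q$ and using \eqref{str}, we obtain
\[
\norm f_{\ell^p_RL^\infty}\les R^{\frac{d+2}p+\sigma(p)}\norm\phi_{L^2}=R^{\frac d2}\norm\phi_{L^2}.
\]
Lemma \ref{transfer} completes the proof.
\end{proof}

We turn to the local $L^2$ norms of $v$. The next lemma provides the decay away from
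the frequency $R$.

\begin{lem}\label{cube}
There is $\delta>0$ such that, for $v\in Y^0$,
\begin{align}
R\norm{v_N}_{\ell^p_RL^2}&\les\Big(\frac NR\Big)^\delta\norm{v_N}_{Y^0},
&&N\le R,\label{low}\\
R\norm{P_Cv}_{\ell^p_RL^2}&\les\Big(\frac RN+\frac1R\Big)^\delta\norm{P_Cv}_{Y^0},
&&N>R,\ C\in\cC_{R,N}.\label{high}
\end{align}
\end{lem}

\begin{proof}
Let $\sigma=\sigma(q)$ and $\delta=\min\{\sigma,\frac1q-\frac1p\}$. Since
$R|Q|^{\frac12-\frac1q}=R^{-\sigma}$, H\"older's inequality gives, for any $f$,
\begin{equation}\label{holder}
R\norm f_{\ell^p_RL^2}\le R^{-\sigma}\norm f_{\ell^p_RL^q}
\le R^{-\sigma}\norm f_{L^q}^{q/p}\max_{Q\in\cQ_R}\norm f_{L^q(Q)}^{1-q/p}.
\end{equation}
By \eqref{str} and Lemma \ref{transfer}, we have
$\norm{v_N}_{L^q}\les N^\sigma\norm{v_N}_{Y^0}$ and
$\norm{P_Cv}_{L^q}\les R^\sigma\norm{P_Cv}_{Y^0}$. The first bound and \eqref{holder}
give \eqref{low}. The second reduces \eqref{high} to an estimate on a single box
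$Q=J\times B$:
\begin{equation}\label{onebox}
\norm{P_Cv}_{L^q(Q)}\les\varepsilon^{1/q}R^\sigma\norm{P_Cv}_{Y^0},
\qquad\varepsilon:=\frac RN+\frac1R.
\end{equation}
By Lemma \ref{transfer}, it is enough to prove \eqref{onebox} for
$f=e^{it\Delta}P_C\phi$ with $\norm\phi_{L^2}=1$.

We may assume that the first side of $C$ lies in $[\frac N2,N)$ or $[-N,-\frac N2)$.
As $\xi_1$ runs over the integers of this side, the numbers $\xi_1^2$ are
$N$-separated. Hence we have Ingham's inequality \cite{I}
\[
\int_J\Big|\sum_{\xi_1}c_{\xi_1}e^{-it\xi_1^2}\Big|^2dt
\les\Big(|J|+\frac1N\Big)\sum_{\xi_1}|c_{\xi_1}|^2.
\]
Indeed, fix a Schwartz function $\psi\ge\chi_{[-1,1]}$ with $\widehat\psi$ supported
in $(-1,1)$, take $t_J\in J$, and majorize $\chi_J$ by
$\psi\big(\frac{t-t_J}{|J|+1/N}\big)$. On expanding the square, only the diagonal
terms survive.

The Cauchy--Schwarz inequality in the $R^{d-1}$ values of $(\xi_2,\dots,\xi_d)$ now
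yields, for every $x$,
\[
\int_J|f(t,x)|^2dt\les R^{d-1}\Big(\frac1{R^2}+\frac1N\Big)=\varepsilon R^{d-2}.
\]
Since $|B|=R^{-d}$ and $|f|\le R^{d/2}$, it follows that
\[
\int_Q|f|^q\les\varepsilon R^{-2+\frac d2(q-2)}=\varepsilon R^{q\sigma}.\qedhere
\]
\end{proof}

To sum over frequency cubes we use local orthogonality, as in the Littlewood--Paley
theory for congruent intervals \cite{C}.

\begin{lem}\label{scales}
For $v\in Y^0$, we have $\sum_RR^2\norm v_{\ell^p_RL^2}^2\les\norm v_{Y^0}^2$.
\end{lem}

\begin{proof}
We first show that, for $f\in L^2(I\times\T^d)$,
\begin{equation}\label{orth}
\norm f_{\ell^p_RL^2}^2\les\sum_{C\in\cC_R}\norm{P_Cf}_{\ell^p_RL^2}^2.
\end{equation}
For $J\times B\in\cQ_R$, let $x_B$ be the center of $B$, and consider the normalized
Dirichlet kernel
\[
\varphi_B(x)=R^{-d}\sum_{\xi\in[0,R)^d\cap\Z^d}e^{i\xi\cdot(x-x_B)},\qquad
|\varphi_B(x_B+y)|=\prod_{j=1}^d\Big|\frac{\sin(Ry_j/2)}{R\sin(y_j/2)}\Big|.
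\]
We have $|\varphi_B|\gtrsim1$ on $B$. The translates $B+2\pi m/R$,
$m\in(-\frac R2,\frac R2]^d\cap\Z^d$, tile $\T^d$, and on each of them
$|\varphi_B|^2\les c_m:=\prod_j\langle m_j\rangle^{-2}$. The functions $\varphi_BP_Cf$,
$C\in\cC_R$, have boundedly overlapping Fourier supports. By Plancherel's theorem,
\begin{align*}
\norm f_{L^2(J\times B)}^2\les\norm{\varphi_Bf}_{L^2(J\times\T^d)}^2
&\les\sum_C\norm{\varphi_BP_Cf}_{L^2(J\times\T^d)}^2\\
&\les\sum_C\sum_mc_m\norm{P_Cf}_{L^2(J\times(B+2\pi m/R))}^2.
\end{align*}
Taking the $\ell^{p/2}$ norm over the boxes gives \eqref{orth}, because
$\sum_mc_m\les1$.

Apply \eqref{low} to the pieces of $v_{\le R}$, and \eqref{orth} and \eqref{high} to
$v_{>R}$. This gives
\[
R^2\norm v_{\ell^p_RL^2}^2\les
\bigg(\sum_{N\le R}\Big(\frac NR\Big)^\delta\norm{v_N}_{Y^0}\bigg)^2
+\sum_{N>R}\Big(\frac RN+\frac1R\Big)^{2\delta}\norm{v_N}_{Y^0}^2.
\]
Now sum over $R$. For the first term use Young's inequality, and for the second use
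$\sum_{R<N}(\frac RN+\frac1R)^{2\delta}\les1$.
\end{proof}

\subsection{Weighted estimates}

With Lemma \ref{chain} in mind, we prove \eqref{key} for a weight that also controls
the derivatives of each $u_N$. Define
\[
u_N^*:=\sum_{j=1}^d\sum_{m\ge0}(2N)^{-m}|\partial_j^mu_N|,\qquad u^*:=\sum_Nu_N^*.
\]
The function $u_N^*$ plays the role of Peetre's maximal function \cite{P}. We have
$|u|\le u^*$ almost everywhere, and
\begin{equation}\label{terms}
\norm{(2N)^{-m}\partial_j^mu_N}_{Y^0}\le2^{-m}\norm{u_N}_{Y^0}.
\end{equation}
Applying Lemma \ref{sup} term by term and recalling \eqref{s}, we find
\begin{equation}\label{star}
\norm{u_R^*}_{L^\infty}\le\norm{u_R^*}_{\ell^p_RL^\infty}\les R^{2/a}\norm u_{Y^s}.
\end{equation}

\begin{prop}\label{weighted}
For $u\in Y^s$ and $v\in Y^0$,
\[
\int_{I\times\T^d}(u^*)^a|v|^2\,dx\,dt\les\norm u_{Y^s}^a\norm v_{Y^0}^2.
\]
\end{prop}

\begin{proof}
Normalize $\norm u_{Y^s}=1$. Put $b=p-2$, so that $0<b<a$ by \eqref{pq}, and define
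the functions
\[
f_R=R^{-2/a}u_R^*,\qquad\Lambda=\Big(\sum_RR^2f_R^b\Big)^{1/2}.
\]
We have $f_R\les1$ by \eqref{star}, and $f_R\le(\Lambda/R)^{2/b}$ by definition.
Summing two geometric series, we obtain the pointwise bound
\[
u^*=\sum_RR^{2/a}f_R\les\sum_{R\le\Lambda}R^{2/a}
+\sum_{R>\Lambda}R^{2/a}\Big(\frac\Lambda R\Big)^{2/b}\les\Lambda^{2/a}.
\]
That is, $(u^*)^a\les\sum_RR^2f_R^b$. Since $\frac bp+\frac2p=1$, H\"older's
inequality gives
\begin{align*}
\int(u^*)^a|v|^2&\les\sum_RR^2\sum_{Q\in\cQ_R}\norm{f_R}_{L^\infty(Q)}^b\norm v_{L^2(Q)}^2\\
&\le\sum_RR^2\norm{f_R}_{\ell^p_RL^\infty}^b\norm v_{\ell^p_RL^2}^2.
\end{align*}
We conclude by \eqref{star} and Lemma \ref{scales}.
\end{proof}

\section{Local well-posedness of \eqref{NLS}}\label{sec4}

In this section $0<s<1+a$. Let $\kappa=\frac12(1+a-s)>0$. For each dyadic $L$, we
equip $Y^s$ with the equivalent norm
\[
\norm u_{Y^s_L}^2:=\sum_N\omega_L(N)^2\norm{u_N}_{Y^0}^2,\qquad
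\omega_L(N):=N^s\min\{1,N/L\}^\kappa.
\]
Uniformly in $L$, we have
\begin{equation}\label{equiv}
L^{-\kappa}\norm u_{Y^s}+\norm{u_{>L}}_{Y^s}\les\norm u_{Y^s_L}\les\norm u_{Y^s},
\end{equation}
and dominated convergence shows that
\begin{equation}\label{small}
\lim_{L\to\infty}\norm u_{Y^s_L}=0\qquad\text{for every }u\in Y^s.
\end{equation}
The same facts hold for the norms $\norm\phi_{H^s_L}:=\norm{e^{it\Delta}\phi}_{Y^s_L}$
on $H^s$, which do not depend on $I$. We associate with $L$ the time
$T_L:=L^{-2-a\kappa}$.

\subsection{Nonlinear estimates}

\begin{lem}\label{nonlinear}
There is $C_0=C_0(d,a)$ with the following property. If $|I|\le2T_L$ and $u,v\in Y^s$,
then $\cN(u),\cN(v)\in L^1(I\times\T^d)$ and, for every $M$,
\begin{align}
\norm{\cD(\cN(u)-\cN(v))}_{Y^0}
&\le C_0\big(\norm u_{Y^s_L}^a+\norm v_{Y^s_L}^a\big)\norm{u-v}_{Y^0},\label{diff}\\
\norm{\cD\cN(u)}_{Y^s_M}&\le C_0\norm u_{Y^s_L}^a\norm u_{Y^s_M}.\label{tame}
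\end{align}
\end{lem}

\begin{proof}
Split $u^*=(u_{\le L})^*+(u_{>L})^*$. The first term is $O(L^{2/a}\norm u_{Y^s})$ by
\eqref{star}, and Proposition \ref{weighted} applies to the second. By the
Cauchy--Schwarz inequality and \eqref{equiv}, for $w_1,w_2\in Y^0$,
\begin{equation}\label{tri}
\begin{aligned}
\int(u^*)^a|w_1||w_2|
&\les\big(|I|L^2\norm u_{Y^s}^a+\norm{u_{>L}}_{Y^s}^a\big)\norm{w_1}_{Y^0}\norm{w_2}_{Y^0}\\
&\les\norm u_{Y^s_L}^a\norm{w_1}_{Y^0}\norm{w_2}_{Y^0}.
\end{aligned}
\end{equation}
The choice $w_1=u$, $w_2=1$ shows that $\cN(u)\in L^1$. Estimate \eqref{diff} follows
from Lemma \ref{dual}, \eqref{lip}, and \eqref{tri}.

To prove \eqref{tame}, we claim that
\begin{equation}\label{claim}
\norm{P_K\cD\cN(u_{\le K})}_{Y^0}
\les\norm u_{Y^s_L}^a\sum_{N\le K}\Big(\frac NK\Big)^{1+a}\norm{u_N}_{Y^0}.
\end{equation}
For $K=1$, this follows from \eqref{diff} for the pair $(u_{\le1},0)$. Let $K\ge2$.
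Fix $(t,x)$ and a coordinate vector $e_j$, and set $g_N(y)=u_N(t,x+ye_j/K)$ for
$N\le K$. Since $u_N(t)$ is a trigonometric polynomial, $g_N$ is the sum of its Taylor
series. Hence, for $0\le l\le n+1$ and $0\le y\le n+1$,
\[
|g_N^{(l)}(y)|\le\sum_{m\ge0}\frac{y^m}{m!}\Big(\frac{2N}K\Big)^{l+m}u_N^*(t,x)
\les\Big(\frac NK\Big)^lu_N^*(t,x).
\]
Lemma \ref{chain} therefore gives the pointwise estimate
\begin{equation}\label{pointwise}
\big|(\tau_{e_j/K}-1)^{n+1}\cN(u_{\le K})\big|
\les(u^*)^a\sum_{N\le K}\Big(\frac NK\Big)^{1+a}u_N^*.
\end{equation}
Every frequency $\xi$ retained by $P_K$ has a coordinate with
$\frac K2\le|\xi_j|\le K$, and for this coordinate $|e^{i\xi_j/K}-1|\gtrsim1$. By the
definition of $Y^0$,
\[
\norm{P_K\cD\cN(u_{\le K})}_{Y^0}
\les\sum_{j=1}^d\norm{\cD(\tau_{e_j/K}-1)^{n+1}\cN(u_{\le K})}_{Y^0}.
\]
Apply Lemma \ref{dual} and \eqref{pointwise}, and then apply \eqref{tri} and
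\eqref{terms} to each term in the series defining $u_N^*$. This proves \eqref{claim}.

Combining \eqref{claim} with \eqref{diff} for the pair $(u,u_{\le K})$, we get
\[
\norm{P_K\cD\cN(u)}_{Y^0}\les\norm u_{Y^s_L}^a\sum_N\min\{1,N/K\}^{1+a}\norm{u_N}_{Y^0}.
\]
Since $1+a-s-\kappa=\kappa$, we have
\[
\frac{\omega_M(K)}{\omega_M(N)}\min\{1,N/K\}^{1+a}\le
\begin{cases}(N/K)^\kappa,&N\le K,\\ (K/N)^s,&N>K.\end{cases}
\]
Young's inequality now yields \eqref{tame}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By a solution of \eqref{NLS} on $I\ni0$ we mean a function
$u\in C^0(I;H^s)\cap Y^s(I)$ such that $u=e^{it\Delta}u_0-i\cD\cN(u)$, where $t_*=0$.
The precise form of Theorem \ref{main} is as follows.

\begin{prop}\label{LWP}
Suppose that $a>\frac4d$ and $s<1+a$. For every $\phi\in H^s(\T^d)$ there are an open
neighborhood $\mathcal U\subset H^s$ of $\phi$ and an interval $I=[-T,T]$, $T>0$, such
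that \eqref{NLS} has exactly one solution $u$ on $I$ for each $u_0\in\mathcal U$. The
map $u_0\mapsto u$ is continuous from $\mathcal U$ to $C^0(I;H^s)\cap Y^s(I)$.
\end{prop}

\begin{proof}
Define $\eta>0$ by $C_0(2\eta)^a=\frac14$. By \eqref{small}, we can choose $L$ with
$\norm\phi_{H^s_L}<\eta$. Set
\[
\mathcal U=\{u_0\in H^s:\norm{u_0}_{H^s_L}<\eta\},\qquad I=[-T_L,T_L].
\]

\emph{Construction.}
The ball $\mathcal B=\{u\in Y^s:\norm u_{Y^s_L}\le2\eta\}$ is closed in $Y^0$ by
Fatou's lemma, so it is complete in the $Y^0$ metric. Let $u_0\in\mathcal U$. The map
$u\mapsto e^{it\Delta}u_0-i\cD\cN(u)$ sends $\mathcal B$ into itself by \eqref{tame}
with $M=L$, and it is $\frac12$-Lipschitz in $Y^0$ by \eqref{diff}. Let
$u\in\mathcal B$ be its fixed point. The Fourier coefficients of $u$ are continuous in
time, and $\sum_\xi\langle\xi\rangle^{2s}\sup_t|\widehat u(t,\xi)|^2<\infty$. Hence
$u\in C^0(I;H^s)$.

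\emph{Uniqueness.}
Let $u$ and $v$ be two solutions with the same datum, not necessarily in $\mathcal B$.
The set of times at which they agree is closed and contains $0$. Let $t_*$ belong to
it. By \eqref{small}, there is $M$ with $\norm u_{Y^s_M},\norm v_{Y^s_M}\le2\eta$. On
$I'=I\cap[t_*-T_M,t_*+T_M]$, Duhamel's formula from $t_*$ and \eqref{diff} give
\[
\norm{u-v}_{Y^0(I')}\le\tfrac12\norm{u-v}_{Y^0(I')}.
\]
Thus the set is also open in $I$, and $u=v$. The same argument applies on any
subinterval containing $0$.

\emph{Continuous dependence.}
Let $u,v\in\mathcal B$ be the solutions with data $u_0,v_0\in\mathcal U$. By
\eqref{diff} and \eqref{tame}, for every $M$,
\[
\norm{u-v}_{Y^0}\le2\norm{u_0-v_0}_{L^2},\qquad
\norm u_{Y^s_M}\le2\norm{u_0}_{H^s_M},\qquad
\norm v_{Y^s_M}\le2\norm{v_0}_{H^s_M}.
\]
Splitting $u-v$ at frequency $M$ and using \eqref{equiv}, we obtain
\begin{align*}
\norm{u-v}_{Y^s}&\les M^s\norm{u-v}_{Y^0}+\norm u_{Y^s_M}+\norm v_{Y^s_M}\\
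&\les M^s\norm{u_0-v_0}_{H^s}+\norm{u_0}_{H^s_M}.
\end{align*}
Let $v_0\to u_0$ in $H^s$, and then let $M\to\infty$. By \eqref{small}, $v\to u$ in
$Y^s$, and hence also in $C^0(I;H^s)$.
\end{proof}

\end{document}
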